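\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Sharp decay for functions of the discrete Laplacian]{Sharp decay estimates for all analytic functions of the discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

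\begin{document}

\begin{abstract}
We find the exact order of the $\ell^1\to\ell^\infty$ norm of the unitary group generated by any real-analytic function of the Laplacian on $\Z^d$, in every dimension and with all logarithms. Quadratic functions give Cheng's recent theorem on the discrete fourth-order Schr\"odinger equation. For that equation we also prove a two-sided formula whose constants depend only on $d$. It describes every transition between the rates known for fixed parameters.
\end{abstract}

\maketitle

\section{Introduction}

The fourth-order Schr\"odinger equation
\begin{equation}\label{eq-DFS}
i\partial_tu+\Delta^2u-\gamma\Delta u=0,\qquad\gamma\in\R,
\end{equation}
arose in the work of Karpman \cite{Ka} on higher-order dispersion. Its decay on $\R^d$ was studied by Ben-Artzi, Koch and Saut \cite{BKS}. We work on $\Z^d$, where
\[
\Delta f(x)=\sum_{|y-x|=1}\bigl(f(y)-f(x)\bigr).
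\]
The symbol of $-\Delta$ is $2d-2S(\xi)$, with $S(\xi)=\sum_j\cos\xi_j\in[-d,d]$.

For the second-order equation on $\Z^d$, Stefanov and Kevrekidis \cite{SK} obtained the rate $|t|^{-d/3}$ by separating variables. Other lattice equations have been treated one at a time. For the wave and Klein--Gordon equations in low dimensions see Schultz \cite{Sch}, Borovyk and Goldberg \cite{BG}, Cuenin and Ikromov \cite{CI}, and Bi, Cheng and Hua \cite{BCH}. You and Zhan \cite{YZ} reached all $d\ge5$ by Fourier inversion in the scalar variable $S$. Chen \cite{Ch} used the same device for Fermi surfaces.

For \eqref{eq-DFS}, the cases $d\le2$ were considered in \cite{C24}. Cheng \cite{C26} then found the sharp rate for every $d$ and every fixed $\gamma$. This is the closest earlier result. Its proof uses that the dispersion relation is quadratic in $S$, and its constants depend on $\gamma$. We remove each of these restrictions.

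Let $q$ be real-valued and analytic near $[-d,d]$. The fundamental solution of $i\partial_tu+q(d+\Delta/2)u=0$ and its norm are
\[
G_q(x,t)=(2\pi)^{-d}\int_{\T^d}e^{ix\cdot\xi+itq(S(\xi))}\dd\xi,\qquad
\cN_q(t)=\sup_{x\in\Z^d}|G_q(x,t)|.
\]
Up to an additive constant, \eqref{eq-DFS} corresponds to
\[
q_\gamma(s)=4(s-s_\gamma)^2,\qquad s_\gamma=d+\gamma/4,
\]
and we write $\cN_\gamma$ for its norm. Put $\jb t=1+|t|$.

In dimensions two and three the answer involves an integer, computed from functions of one variable. Let $\xi_*\in\T^d$ satisfy $\alpha:=q'(S(\xi_*))\ne0$. Write $c_j=\cos\xi_{*j}$ and $\sigma_j=\sin\xi_{*j}$, let $k$ be the number of vanishing $c_j$, and set
\[
\Sigma(z)=\sum_{c_j\ne0}\sgn(c_j)\sqrt{1-z^2\sigma_j^2},
\]
\begin{equation}\label{eq-mu}
\mu=\begin{cases}
\ord_{z=1}\bigl(zq'(\Sigma(z))-\alpha\bigr),&k=0,\\[2pt]
\sum_n\ord_{y=0}\bigl(q'(n\sin y+\Sigma(\cos y))\cos y-\alpha\bigr),&k\ge1.
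\end{cases}
\end{equation}
Here $n$ runs, with repetitions, over the $2^{k-1}$ sums $1\pm1\pm\dots\pm1$ of $k$ terms. Define $h(\xi_*)=2\mu-2$ if $k=3$, or if $k=2$ and $q''(S(\xi_*))=0$. Otherwise define $h(\xi_*)=\mu+1$. When $q'$ has no zero on $[-d,d]$, put $h(q)=\max_{\xi_*}h(\xi_*)$. This is finite by Lemma \ref{lem-AD}.

\begin{theorem}\label{thm-main}
Let $d\ge1$ and let $q$ be nonconstant and real-analytic near $[-d,d]$. Then
\[
\cN_q(t)\asymp_{d,q}\jb t^{-\beta}\log^p(2+|t|),\qquad t\in\R,
\]
where $(\beta,p)$ is determined as follows.
\begin{enumerate}
\item If $d=1$, then $(\beta,p)=(1/h,0)$, where $h-2$ is the largest order of a zero of $(q\circ\cos)''$.
\item Let $d\ge2$ and suppose that $q'$ has zeros in $[-d,d]$. To a zero $s_0$, with $m=\ord_{s_0}(q-q(s_0))$, attach the pair
\[
\bigl(\tfrac d{2m},0\bigr)\ \text{if }|s_0|=d,\qquad
\bigl(\tfrac1m,1\bigr)\ \text{if }d=2,\ s_0=0,\qquad
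\bigl(\tfrac1m,0\bigr)\ \text{otherwise}.
\]
Then $(\beta,p)$ is the pair that gives the slowest decay.
\item If $d\ge2$ and $q'$ has no zero in $[-d,d]$, then $(\beta,p)$ is given by the table.
\end{enumerate}
\begin{center}\small
\begin{tabular}{@{}lll@{}}\toprule
Dimension&Symbol&$(\beta,p)$\\\midrule
$d=2$&any&$(1/2+1/h(q),0)$\\\addlinespace
$d=3$&$q''(0)\ne0$&$(1+1/h(q),0)$\\
&$q''(0)=0,\ q'''(0)=q'(0)$&$(1,1)$\\
&$q''(0)=0,\ q'''(0)\ne q'(0)$&$(1,0)$\\\addlinespace
$d=4$&$q''(0)\ne0$&$(3/2,1)$\\
&$q''(0)=0$&$(4/3,0)$\\\addlinespace
$d\ge5$&$q''(0)\ne0$&$((2d+1)/6,0)$\\
&$q''(0)=0$&$(d/3,0)$\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

For the second result put $\beta_1=1/3$, $\beta_2=3/4$ and $\beta_d=(2d+1)/6$ for $d\ge3$. Let $p_4=1$, let $p_d=0$ for $d\ne4$, and write
\[
\cR_d(t)=\jb t^{-\beta_d}\log^{p_d}(2+|t|).
\]
Since $\cN_\gamma=\cN_{-8d-\gamma}$, it is enough to consider $\gamma\ge-4d$.

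\begin{theorem}\label{thm-uniform}
The following hold for all $t\in\R$, with constants depending only on $d$.
\begin{align*}
\cN_\gamma(t)&\asymp\jb{\gamma t}^{-d/3}\jb{t/\gamma^2}^{d/3}\,\cR_d(t/\gamma^2),&&\gamma\ge1,\\
\cN_\gamma(t)&\asymp\jb t^{-d/4}\jb{\gamma^2t}^{-d/4}+\cR_d(t),&&0\le\gamma\le1.
\end{align*}
For $-4d\le\gamma\le0$,
\[
\cN_\gamma(t)\asymp\begin{cases}
\jb t^{-1/3}\bigl(|\gamma|+\jb t^{-1/2}\bigr)^{-1/6},&d=1,\\
\jb t^{-1/2}\log\bigl(2+(|\gamma+8|+\jb t^{-1/2})^{-1}\bigr),&d=2,\\
\jb t^{-1/2}\bigl(|\gamma|+\jb t^{-1/2}\bigr)^{(d-2)/2},&d\ge3.
\end{cases}
\]
\end{theorem}

\begin{remark}
Each theorem contains the main theorem of \cite{C26}; for the first, use Lemma \ref{lem-quadratic} and the computation at the start of Section \ref{ssec-bounded}. Part (1) of Theorem \ref{thm-main} is classical and is included for completeness. The theorem also gives the following.
\begin{itemize}
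\item For $d,m\ge2$, the polyharmonic group $e^{it(-\Delta)^m}$ decays like $|t|^{-d/(2m)}$.
\item For $d=3$ and $q=s+\kappa s^3/6$ with $\kappa\ge0$, the rate is $|t|^{-1}$, except at $\kappa=1$, where it is $|t|^{-1}\log|t|$.
\item For $d=2$, the Taylor polynomials of $2\arcsin(s/2)$ have $h(q)\to\infty$, as one sees by taking $k=n=2$ in \eqref{eq-mu}. So infinitely many exponents occur even when $q'$ has no zero.
\end{itemize}
\end{remark}

\begin{remark}
The factorization arguments of \cite{YZ,C26} require $q''\ne0$. Our replacement is Proposition \ref{prop-L1}, an $L^1$ estimate in the energy variable that does not involve $q$ at all. The other new points are the classification in Lemma \ref{lem-AD} and a cancellation at $q'''(0)=q'(0)/9$ in dimension three. We do not treat symbols singular at $\pm d$, and we prove a formula uniform in the coefficients only in degree two.
\end{remark}

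Section \ref{sec-factor} contains the one-dimensional estimates. The upper bounds of Theorem \ref{thm-main} are proved in Sections \ref{sec-high} and \ref{sec-low}, and the lower bounds in Section \ref{sec-sharp}. Section \ref{sec-uniform} proves Theorem \ref{thm-uniform}. The Appendix states the classical results we use and contains a computation for quadratic symbols.

\section{Scalar Fourier factorization}\label{sec-factor}

Write $\phi=q\circ S$ and $\one=(1,\dots,1)$. The function $\cN_q$ is even in $t$. It is unchanged if $q(s)$ is replaced by $q(s)+\mathrm{const}$, $-q(s)$ or $q(-s)$. It is comparable to $1$ for bounded $t$ (Lemma \ref{lem-test}), so we take $t$ large. We call $\xi$ a \emph{centre} if all its cosines vanish. By symmetry, $\frac\pi2\one$ represents every centre.

We say that $B(\lambda)$ is a \emph{local bound} for $\phi$ at $\xi_*$ if
\[
\sup_{v\in\R^d}\Bigl|\int e^{i\lambda(\phi(\xi)+v\cdot\xi)}\psi_0(\xi)\dd\xi\Bigr|\lesssim B(\lambda),\qquad\lambda\ge2,
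\]
for some $\psi_0\in C_c^\infty$ with $\psi_0(\xi_*)\ne0$. The bound then holds for every $\psi$ supported near $\xi_*$, with a factor $\|\psi\|_{C^{d+1}}$. This follows by writing $\psi/\psi_0$ as a Fourier integral. The bound is \emph{stable} if, in every smooth finite-dimensional family of phases through $\phi$, it holds uniformly for the members near $\phi$. On compact sets, local bounds are combined by a partition of unity.

Following \cite{Ch}, we use $c=\cos\xi_j$ as a variable near $\xi_j=\pi/2$. This leads to the functions
\begin{equation}\label{eq-g}
g(c)=a(c)e^{ix\arcsin c},\qquad x\in\R,\quad|x|\asymp\lambda\ge2,
\end{equation}
where $a$ is fixed, smooth and supported in $[-\frac12,\frac12]$. Use a smooth dyadic partition to write $g=\sum_\delta g_\delta$, with $\delta=2^n\lambda^{-1/3}\lesssim1$ and $n\ge0$. The piece $g_\delta$ is supported in $|c|\asymp\delta$ if $n\ge1$, and in $|c|\le2\delta$ if $n=0$. Put
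\[
R=\lambda^{2/3}\delta^2=4^n,\qquad\rho(u)=\jb u^{-1/4}.
\]
The next lemma is a dyadic form of \cite[Lemma 4.1]{YZ}.

\begin{lemma}\label{lem-env}
Let $u=\lambda^{-1/3}(\eta-x)$. For a large constant $K$,
\[
|\widehat{g_\delta}(\eta)|\lesssim\lambda^{-1/3}w_R(u),\qquad
w_R(u)=R^{-1/4}1_{\{R/K\le|u|\le KR\}}+(R+|u|)^{-1}.
\]
Consequently $\sum_\delta|\widehat{g_\delta}(\eta)|\lesssim\lambda^{-1/3}\rho(u)$.
\end{lemma}

\begin{proof}
The derivative of the phase is $x((1-c^2)^{-1/2}-1)-\lambda^{1/3}u$. Its first term has size $\lambda c^2$ and is monotone on each side of $0$. The second derivative has size $\lambda|c|$.

For $n\ge1$, van der Corput's lemma gives $(\lambda\delta)^{-1/2}=\lambda^{-1/3}R^{-1/4}$. If $|u|\notin[R/K,KR]$, the first derivative is $\gtrsim\lambda^{1/3}(R+|u|)$, which gives the second term of $w_R$. For $n=0$, use the trivial bound when $|u|\le K$ and the first derivative otherwise. Finally, $\sum_Rw_R\lesssim\rho$.
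\end{proof}

Since $\prod_{j\le k}\rho(u-u_j)\le\sum_j\rho(u-u_j)^k$, for $X\ge1$ and arbitrary $u_0,\dots,u_k$ we have
\begin{equation}\label{eq-rho}
\int\jb{(u-u_0)/X}^{-2}\prod_{j=1}^k\rho(u-u_j)\dd u\lesssim
\begin{cases}X^{1-k/4},&0\le k<4,\\\log(2+X),&k=4,\\1,&k>4.\end{cases}
\end{equation}

\begin{proposition}\label{prop-L1}
Let $g_1,\dots,g_k$ have the form \eqref{eq-g}, and let $W=g_1*\dots*g_k$. Then $\|W\|_{L^1}\lesssim B_k(\lambda)$, where
\[
B_1=1,\qquad B_2=\lambda^{-1/2},\qquad B_3=\lambda^{-1}\log\lambda,\qquad B_k=\lambda^{-k/3}\quad(k\ge4).
\]
\end{proposition}

\begin{proof}
The case $k=1$ is trivial. For $k\ge2$, expand every factor. Let $W_{j,\delta}$ be the sum of the terms whose largest scale is $\delta$ and is first attained at the index $j$. This function is supported in $|s|\lesssim\delta$. With $u=\lambda^{-1/3}\eta$ and $u_i=\lambda^{-1/3}x_i$, Lemma \ref{lem-env} gives
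\begin{equation}\label{eq-What}
|\widehat{W_{j,\delta}}(\eta)|\lesssim\lambda^{-k/3}w_R(u-u_j)\prod_{i\ne j}\rho(u-u_i).
\end{equation}
Apply the Cauchy--Schwarz inequality and Plancherel's theorem. As $\delta^{1/2}\lambda^{1/6}=R^{1/4}$, we get
\[
\|W_{j,\delta}\|_1\lesssim\lambda^{-k/3}\Bigl[R^{-1/4}+\sum_{i\ne j}\Bigl(\int_{|u-u_j|\asymp R}\rho(u-u_i)^{2k-2}\dd u\Bigr)^{1/2}\Bigr].
\]
Fix $i$. Apart from the boundedly many $R$ with $R\asymp|u_i-u_j|$, we have $|u-u_i|\gtrsim R$ in the integral. The square root is then $O(R^{(3-k)/4})$. For the exceptional $R$, it is $O(R^{1/4})$ if $k=2$, $O(\log^{1/2}(2+R))$ if $k=3$, and $O(1)$ if $k\ge4$. Summing over $R=4^n\lesssim\lambda^{2/3}$ gives $\lambda^{1/6}$, $\log\lambda$ and $1$, respectively.
\end{proof}

\section{High-dimensional upper bounds}\label{sec-high}

\subsection{Energies where $q'\ne0$}
Set $B_0=1$.

\begin{proposition}\label{prop-regular}
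Let $s_*=S(\xi_*)$ and $q'(s_*)\ne0$, and let $k$ cosines vanish at $\xi_*$. The following are local bounds at $\xi_*$, uniformly under small smooth changes of $q$.
\begin{enumerate}
\item $\lambda^{-(d-k)/2}B_k(\lambda)$, if $q''(s_*)=0$.
\item $\cR_d(\lambda)$, if $d\ge4$ and either $q''(s_*)\ne0$ or $k<d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\xi_{*j}=\pi/2$ for $j\le k$, and use a product cutoff $\prod\psi_j(\xi_j)$. For $j\le k$ we have $\partial_j\phi(\xi_*)=-q'(s_*)\ne0$. Hence the integral decays rapidly unless $|v_j|\asymp1$ for these $j$. Write $\xi''=(\xi_{k+1},\dots,\xi_d)$, and substitute $\xi_j=\pi/2-\arcsin c_j$ for $j\le k$. Up to a unimodular factor, the integral becomes
\[
\int W(s)F(s)\dd s,\qquad
F(s)=\int e^{i\lambda[q(s+\sum_{j>k}\cos\xi_j)+v''\cdot\xi'']}\prod_{j>k}\psi_j\dd\xi''.
\]
Here $W$ is as in Proposition \ref{prop-L1}, and is the Dirac mass if $k=0$.

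If $q''(s_*)=0$, the Hessian in $\xi''$ at the base point is $-q'(s_*)\diag(\cos\xi_{*j})_{j>k}$. It is invertible, so $|F|\lesssim\lambda^{-(d-k)/2}$ on the support of $W$. This proves (1). For $k\le3$ this bound is $O(\lambda^{-(d-1)/2}\log\lambda)$. For $4\le k<d$ it is $\lambda^{-(3d-k)/6}\le\lambda^{-\beta_d}$. So (2) holds when $q''(s_*)=0$.

If $q''(s_*)\ne0$, we argue as in \cite{YZ}. Let $f=be^{i\lambda q}$, where $b$ is a cutoff near $s_*$ that equals $1$ at all energies in the support of the amplitude. Then $|\widehat f|\lesssim\lambda^{-1/2}$, and $\widehat f(\eta)=O((\lambda+|\eta|)^{-N})$ for every $N$ unless $|\eta|\asymp\lambda$. Insert
\[
f(S)=(2\pi)^{-1}\int\widehat f(\eta)e^{i\eta S}\dd\eta.
\]
The variables separate, and each $j>k$ contributes $O(|\eta|^{-1/2})$. By Lemma \ref{lem-env}, the integral is, up to a negligible term,
\[
\lesssim\lambda^{-\frac12-\frac{d-k}2-\frac{k-1}3}\int_{|u|\lesssim\lambda^{2/3}}\prod_{j\le k}\rho(u-u_j)\dd u.
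\]
By \eqref{eq-rho}, this is $O(\lambda^{-(d-1)/2}\log\lambda)$ for $k\le4$ and $O(\lambda^{-(3d-k+1)/6})$ for $5\le k\le d$. Both are $O(\cR_d(\lambda))$.
\end{proof}

\subsection{Zeros of $q'$}

\begin{proposition}\label{prop-critical}
Let $d\ge2$, $s_0=S(\xi_*)$ and $q'(s_0)=0$. The rate attached to $s_0$ in Theorem \ref{thm-main}(2) is a local bound at $\xi_*$.
\end{proposition}

\begin{proof}
If $\partial_jS(\xi_*)\ne0$ for some $j$, then $|s_0|<d$ and $\partial_j^m\phi(\xi_*)\ne0$. Theorem \ref{thm-classical}(b) gives $t^{-1/m}$.

Otherwise $\xi_*\in\{0,\pi\}^d$, and $S(\xi_*+y)=s_0+Q(y)+O(|y|^4)$ with $Q$ a nondegenerate quadratic form. It is definite exactly when $|s_0|=d$. The ball $|y|\lesssim t^{-1/(2m)}$ contributes $O(t^{-d/(2m)})$. On a dyadic shell $|y|\asymp r$ outside this ball, put $y=rY$. The phases $r^{-2m}(\phi(\xi_*+rY)-\phi(\xi_*))$ form a smooth family. Its member at $r=0$ is a nonzero multiple of $Q^m$.

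If $Q$ is definite, the Hessian of $Q^m$ is invertible for $Y\ne0$. The shell contributes $O(r^d(tr^{2m})^{-d/2})$, and the sum is $O(t^{-d/(2m)})$.

Let $Q$ be indefinite and $Y\ne0$. Where $Q\ne0$, the second radial derivative of $Q^m$ is nonzero. Where $Q=0$, its $m$th derivative in the direction $\nabla Q$ is nonzero. The shell therefore contributes $O(r^d(tr^{2m})^{-1/m})=O(t^{-1/m}r^{d-2})$. The sum is $O(t^{-1/m})$ for $d\ge3$. For $d=2$ it is $O(t^{-1/m}\log t)$, and in that case $s_0=0$.
\end{proof}

The rates in Theorem \ref{thm-main}(2) have $\beta\le d/4$, and $d/4<d/3<\beta_d$ for $d\ge2$. So the two propositions prove all upper bounds of Theorem \ref{thm-main} for $d\ge4$.

\section{Low-dimensional supplements}\label{sec-low}

For $d=1$, at each point some derivative of $\phi$ of order between $2$ and $h$ is nonzero. Theorem \ref{thm-classical}(b) gives the upper bound.

\subsection{Simple singularities}
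The type of $\phi$ at $\xi_*$ means the type of the critical point of $\phi(\xi)-\nabla\phi(\xi_*)\cdot\xi$.

\begin{lemma}\label{lem-AD}
Let $d\in\{2,3\}$ and $\alpha=q'(S(\xi_*))\ne0$. The number $\mu$ in \eqref{eq-mu} is finite, and it is the Milnor number of $\phi$ at $\xi_*$. Unless $k=3$ and $q''(0)=0$, the type is $A_\mu$ or $D_\mu$, and $\lambda^{-(d-1)/2-1/h(\xi_*)}$ is a stable local bound. If $q'$ has no zero on $[-d,d]$, then $h(q)<\infty$.
\end{lemma}

\begin{proof}
The functions in \eqref{eq-mu} are analytic on $0\le z\le1$ and $0\le y\le\pi/2$, respectively, because the argument of $q'$ stays in $[-d,d]$. They equal $-\alpha$ at $z=0$ and at $y=\pi/2$. So they do not vanish identically, and $\mu<\infty$.

The Milnor number is the multiplicity at $\xi_*$ of the system $q'(S)\sin\xi_j=\alpha\sigma_j$. Adding the variable $z=\alpha/q'(S)$ turns the system into
\[
\sin\xi_j=z\sigma_j\quad(1\le j\le d),\qquad zq'(S)=\alpha.
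\]
The variables with $c_j\ne0$ can be solved for in terms of $z$, and their cosines add up to $\Sigma(z)$. This settles $k=0$. For $k\ge1$ we may write $\xi_j=\pi/2-y_j$ for $j\le k$. Then $z=\cos y_1$, and $\cos y_j-\cos y_1$ is a unit times $(y_j-y_1)(y_j+y_1)$. Intersection multiplicity is additive when an equation factors, so \eqref{eq-mu} follows. Milnor numbers are upper semicontinuous, which gives the last assertion by compactness.

With $s_*=S(\xi_*)$, the Hessian is $q''(s_*)\sigma\sigma^{\mathsf T}-\alpha\diag(c_j)$. For $k=0$ its corank is at most one. For $k\ge1$, its kernel is the space of $(y_1,\dots,y_k)$ if $q''(s_*)=0$. If $q''(s_*)\ne0$, it is the hyperplane $\sum y_j=0$ in that space. On the kernel, the cubic part of $\phi$ is
\begin{equation}\label{eq-cubic}
\frac16\Bigl[q'''(s_*)\Bigl(\sum_{j\le k}y_j\Bigr)^3-\alpha\sum_{j\le k}y_j^3\Bigr].
\end{equation}
Corank two occurs in two cases. If $k=2$ and $q''(s_*)=0$, then $y_1+y_2$ is a simple factor of \eqref{eq-cubic}. If $k=3$ and $q''(0)\ne0$, the cubic is $-\alpha y_1y_2y_3/2$ on $\sum y_j=0$. In both cases the type is $D_\mu$. In all other cases that we have not excluded, the corank is at most one and the type is $A_\mu$. Now apply Theorem \ref{thm-classical}(c).
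\end{proof}

\subsection{The centre in dimension three}
At the excluded points, Proposition \ref{prop-regular}(1) gives $t^{-1}\log t$. The following result therefore completes the upper bounds of Theorem \ref{thm-main}.

\begin{proposition}\label{prop-centre}
Let $d=3$, $q'(0)\ne0$, $q''(0)=0$ and $q'''(0)\ne q'(0)$. Then $t^{-1}$ is a local bound at the centres.
\end{proposition}

\begin{proof}
Normalize $q(0)=0$ and $q'(0)=1$, and put $\kappa=q'''(0)$. In the variables $c_j=\cos\xi_j$ the phase is, up to a constant,
\[
\Phi(c)=q(c_1+c_2+c_3)-\sum_jv_j\arcsin c_j.
\]
The amplitude $a$ is supported in a small ball $|c|\le\eps_1$. The region $|c|\lesssim t^{-1/3}$ contributes $O(t^{-1})$. On a dyadic shell $|c|\asymp r\ge t^{-1/3}$, put $c=rY$ and $V=r^{-2}(\one-v)$. Then
\[
r^{-3}\Phi(rY)=C(Y)+O(r)+\sum_jV_j\bigl(Y_j+O(r^2)\bigr),\qquad
6C(Y)=\kappa\Bigl(\sum Y_j\Bigr)^3-\sum Y_j^3,
\]
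and this expression is smooth in $(Y,r,V)$.

\emph{Step 1: single shells.} If $|V|\ge K$ with $K$ large, the phase is nonstationary. The shell contributes $O(r^3(tr^3)^{-2})$, and these terms sum to $O(t^{-1})$.

If $|V|\le K$, we claim that the shell contributes $O(t^{-1})$. The Hessian of $C$ is $\theta\one\one^{\mathsf T}-\diag(Y_j)$, where $\theta=\kappa\sum Y_j$. Suppose that it has rank at most one and that $Y\ne0$. Its minors $(\theta-Y_j)\theta-\theta^2$ vanish, so $\theta=0$. Then $Y$ lies on a coordinate axis, and $\kappa=0$. At such a point $C$ has type $D_4$. Theorem \ref{thm-classical}(a),(c) now gives the bound $r^3(tr^3)^{-1}$ in every case.

For fixed $\eps_0>0$, only boundedly many shells have $\eps_0\le|V|\le K$. It remains to treat those with $|V|\le\eps_0$.

The equation $\nabla C=0$ says that $Y_j^2=\kappa(\sum Y_i)^2$ for all $j$. A nonzero real solution forces $\kappa\in\{1,1/9\}$. If $\kappa\ne1/9$, the remaining shells are nonstationary for small $\eps_0,\eps_1$, and we are done. If $\kappa=1/9$, the solutions form the line $\R\one$. The same argument then removes everything outside a narrow double cone around this line.

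\emph{Step 2: the cone.} Write $c=\tau(\one+w)$ with $w\perp\one$, so that $\mathrm dc$ is a constant times $\tau^2\dd\tau\dd w$. We use a cutoff $\chi(w)$ with small support, equal to $1$ near $0$. In $\tau$ we use a dyadic partition $\vartheta(\tau/r)$ with $\vartheta$ even. Write $v=\bar v\one+b$ with $b\perp\one$, and put $B=b/\tau^2$. Since $\sum w_j=\sum b_j=0$,
\begin{gather*}
\Phi=q(3\tau)-3\bar v\arcsin\tau-\tau^3\Xi,\\
\Xi=\sum_j\Bigl(\frac{\bar v}{\tau^3}+\frac{B_j}{\tau}\Bigr)\bigl(\arcsin(\tau+\tau w_j)-\arcsin\tau\bigr).
\end{gather*}
The function $\Xi$ is analytic in $(w,B,\tau,\bar v-1)$ near the origin. It vanishes to second order in $(w,B)$, and its quadratic part is $\frac12|w|^2+B\cdot w$. So it has a unique critical point in $w$, with positive definite Hessian. The critical value is $-H$, where $H$ is analytic and
\[
H=\tfrac12|B|^2+O\bigl(|B|^2(|B|+|\tau|+|\bar v-1|)\bigr).
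\]
For either sign of $\tau$, stationary phase in the two variables $w$ produces the factor $2\pi/(it\tau^3)$. The piece at scale $r$ therefore equals
\[
\frac{\mathrm{const}}t\,J_r+\frac1tO\bigl(|V|+r+(tr^3)^{-1}\bigr),\qquad
J_r=\int e^{it\Psi(\tau)}\vartheta(\tau/r)\frac{\mathrm d\tau}\tau.
\]
The errors sum to $O(t^{-1})$. The phase is $\Psi=\Psi_{-1}+\Psi_1+\Psi_N$, where
\[
\Psi_{-1}=\tau^3H,\qquad\Psi_1=3(1-\bar v)\arcsin\tau,\qquad\Psi_N=q(3\tau)-3\arcsin\tau.
\]
The last function is not identically zero, because $q'$ is bounded on $[0,3]$. Let $N\ge4$ be its order at $0$, and $A_N$ its leading coefficient. Put $A_{-1}=|b|^2/2$ and $A_1=3(1-\bar v)$. Then
\[
(\tau\partial_\tau)^j\Psi_n=A_n\tau^n\bigl(n^j+O(\eps_0+\eps_1)\bigr),\qquad0\le j\le4,\quad n\in\{-1,1,N\}.
\]

\emph{Step 3: cancellation.} We conclude as in Stein and Wainger \cite{SW}. Let $M_r=t\sum_n|A_n|r^n$. The matrix $(n^j)$, with $1\le j\le3$, is invertible. Hence
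\[
\sum_{j=1}^3|(\tau\partial_\tau)^jt\Psi|\asymp M_r\qquad\text{for }|\tau|\asymp r,
\]
and the fourth derivative is $O(M_r)$. Van der Corput's lemma in the variable $\log|\tau|$, on boundedly many intervals, gives $|J_r|\lesssim M_r^{-1/3}$. Since $\vartheta(\tau/r)/\tau$ is odd, we also have $|J_r|\lesssim M_r$. Sort the dyadic $r$ according to which term of $M_r$ is largest. In each class, $\sum\min(M_r,M_r^{-1/3})$ is bounded by two geometric series. Thus $\sum_r|J_r|\lesssim1$.
\end{proof}

\section{Sharpness}\label{sec-sharp}

The next lemma is a version of \cite[Lemma 5.1]{C26}; see also \cite{YZ}. Absorbing a remainder into the amplitude to detect a logarithm is an idea from \cite{C26}.

\begin{lemma}\label{lem-test}
Let $L$ be an invertible matrix with $\|L\|\lesssim1$, and put $\Theta(z)=t\phi(\xi_*+Lz)$. If $b$ is smooth and supported in a fixed ball, then for all $y\in\R^d$,
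\begin{equation}\label{eq-test}
|\det L|\,\Bigl|\int e^{i\Theta(z)+iy\cdot z}b(z)\dd z\Bigr|\lesssim\|b\|_{C^{d+1}}\,\cN_q(t).
\end{equation}
Suppose that on $[-1,1]^d$ the function $\Theta$ is an affine function plus $P+E$, where $\|E\|_{C^{d+1}}\lesssim1$.
\begin{enumerate}
\item If $P=0$, then $\cN_q(t)\gtrsim|\det L|$.
\item If $P=Mz_1z_2z_3$, then $\cN_q(t)\gtrsim|\det L|\jb M^{-1}\log(2+|M|)$.
\end{enumerate}
The constants depend on $q$ only through the bound on $E$.
\end{lemma}

\begin{proof}
Insert $e^{it\phi(\xi)}=\sum_nG_q(n,t)e^{-in\cdot\xi}$. The left side of \eqref{eq-test} is at most
\[
C\|b\|_{C^{d+1}}\cN_q(t)\,|\det L|\sum_{n\in\Z^d}\jb{L^{\mathsf T}n-y}^{-d-1}.
\]
Since $\|L\|\lesssim1$, the sum is comparable to the corresponding integral, which is $O(|\det L|^{-1})$.

Choose an even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$, $\widehat\chi\ge0$ and $\chi(0)>0$. Take $b=e^{-iE}\prod\chi(z_j)$, and let $y$ cancel the linear term. This proves (1). In (2), the integral is a fixed multiple of
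\[
\iint\chi(z_1)\chi(z_2)\widehat\chi(Mz_1z_2)\dd z_1\dd z_2
\gtrsim\bigl|\{|z_1|,|z_2|,|Mz_1z_2|\le c\}\bigr|,
\]
with $c>0$ small. The last area is comparable to $\jb M^{-1}\log(2+|M|)$.
\end{proof}

With $L=I$, part (1) shows that $\cN_q\asymp1$ for bounded $t$. With $L=t^{-1/h}$ at a zero of $\phi''$ of maximal order, it proves the lower bound for $d=1$.

\subsection{Simple singularities}
By \eqref{eq-test}, we may test with any fixed amplitude and any velocity. Let $d\in\{2,3\}$, and take a point where $h(\xi_*)=h(q)$. In the normal coordinates of the Appendix, choose the amplitude so that the measure is $\prod\chi(z_j)\dd z$. Here $\chi$ is even and equals $1$ near $0$. Each quadratic variable gives a factor $\asymp t^{-1/2}$. For type $A_\mu$, the remaining factor is $\asymp t^{-1/(\mu+1)}$.

For type $D_\mu$, put $n=\mu-1\ge3$. We have
\[
\int e^{i\Lambda z^2}\chi(z)\dd z=|\Lambda|^{-1/2}\bigl(\sqrt\pi\,e^{\frac{i\pi}4\sgn\Lambda}+O(\jb\Lambda^{-1})\bigr).
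\]
Integrating first in $z_1$ therefore gives
\[
\iint e^{it(z_1^2z_2\pm z_2^n)}\chi(z_1)\chi(z_2)\dd z
=\frac{\sqrt\pi}n\Gamma\Bigl(\frac1{2n}\Bigr)\,\omega_n\,t^{-\frac12-\frac1{2n}}+O(t^{-1}).
\]
Here $\omega_n=\sqrt2\,e^{\pm i\pi/(4n)}$ for even $n$, and $\omega_n=2\cos(\frac\pi4\pm\frac\pi{4n})$ for odd $n$. Neither vanishes, and $2n=h(\xi_*)$. This proves the lower bounds in the first two rows of the table.

\subsection{Zeros of $q'$}
If $|s_0|=d$, use Lemma \ref{lem-test}(1) at $0$ or $\pi\one$, with $L=t^{-1/(2m)}I$. If $|s_0|<d$, the level set $S=s_0$ meets the diagonal at a regular point. There $\phi=\mathrm{const}\pm z_1^m$ in suitable coordinates, and \eqref{eq-test} gives $\cN_q(t)\gtrsim t^{-1/m}$. The logarithm in dimension two is the case $e=0$ of the next result.

\begin{proposition}\label{prop-saddle}
Let $d=2$ and $m\ge2$. Let $\tilde s$ be a fixed smooth function with a simple zero at $s=0$, and suppose that $q=(\tilde s-e)^m$ near $0$. If $\delta=|e|+t^{-1/m}$ is small enough, then $\cN_q(t)\gtrsim t^{-1/m}\log(1/\delta)$, uniformly in $e$.
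\end{proposition}

\begin{proof}
By the Morse lemma, $\tilde s\circ S=z_1z_2$ in coordinates near $(0,\pi)$. Test with the measure $\chi(z_1)\chi(z_2)\dd z$, where $\chi$ is as in the previous subsection. Its image under $z_1z_2$ has density
\[
\int\chi(z)\chi(s/z)\frac{\mathrm dz}{|z|}=\int_{|s|}^\infty n(u)\frac{\mathrm du}u,\qquad
n(u)=-2\int_0^\infty\chi(u/z)\chi'(z)\dd z.
\]
The function $n$ is smooth, has compact support, and equals $2$ near $0$. The test integral is
\[
\int_0^\infty K(u)n(u)\frac{\mathrm du}u,\qquad K(u)=\int_{-u}^ue^{it(s-e)^m}\dd s.
\]
We always have $|K|\lesssim\min(u,t^{-1/m})$, and $|K|\lesssim t^{-1}|e|^{1-m}$ for $u\le|e|/2$. These bounds show that $u\le2\delta$ contributes $O(t^{-1/m})$. For $u\ge2\delta$,
\[
K(u)=c_mt^{-1/m}+O(t^{-1}u^{1-m}),\qquad c_m=\int_\R e^{is^m}\dd s\ne0.
\]
So the test integral equals $2c_mt^{-1/m}\log(1/\delta)+O(t^{-1/m})$.
\end{proof}

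\subsection{The centre}
Put $y=\frac\pi2\one-\xi$ and $\ell(y)=\sum y_j$. Then $S=\ell-\frac16\sum y_j^3+O(|y|^5)$.

If $q''(0)=0$, Lemma \ref{lem-test}(1) with $L=t^{-1/3}I$ gives $\cN_q(t)\gtrsim t^{-d/3}$. Suppose also that $d=3$ and $q'''(0)=q'(0)\ne0$. Then \eqref{eq-cubic} equals
\[
\tfrac12q'(0)(y_1+y_2)(y_2+y_3)(y_1+y_3).
\]
Use the three linear factors as coordinates, each at scale $t^{-1/4}$. Lemma \ref{lem-test}(2), with $|M|\asymp t^{1/4}$, gives $t^{-1}\log t$.

If $q'(0)q''(0)\ne0$, the symmetries and a rescaling of time reduce $q$ to the form in the next proposition. It completes the proof of Theorem \ref{thm-main}. Define
\[
U(\lambda,\eps)=\lambda^{-d/3}\jb\Lambda^{d/3}\cR_d(\Lambda),\qquad\Lambda=\lambda\eps^3.
\]

\begin{proposition}\label{prop-lowcentre}
Let $q=s+\eps s^2f(s)$, where $f$ is fixed and analytic, $f(0)=1$, and $0<\eps\lesssim1$. Then $\cN_q(\lambda)\gtrsim U(\lambda,\eps)$ for $\lambda\ge1$, uniformly in $\eps$.
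\end{proposition}

\begin{proof}
If $d=1$, take $L=\lambda^{-1/3}$ at a zero of $\phi''$. If $\Lambda\le1$, take $L=\lambda^{-1/3}I$ at the centre. Now let $d\ge2$ and $\Lambda\ge1$, so that $U\asymp\eps^d\cR_d(\Lambda)$. With $y=\eps Y$ and $\ell=\ell(Y)$, the function $\lambda\phi$ equals a linear function plus
\[
\Lambda\Bigl[\ell^2-\tfrac16\sum Y_j^3+\eps f'(0)\ell^3+O(|Y|^4)\Bigr].
\]
The remainder is smooth, uniformly in $\eps$. Write $Y=\ell\one/d+Z$ with $Z\perp\one$.

At the scales $\Lambda^{-1/2}$ for $\ell$ and $\Lambda^{-1/3}$ for $Z$, all terms are bounded with their derivatives. Lemma \ref{lem-test}(1) gives $\eps^d\Lambda^{-(2d+1)/6}$. This is the claim for $d\ne2,4$.

At the scales $\Lambda^{-1/2}$ for $\ell$ and $\Lambda^{-1/4}$ for $Z$, the only term that can be unbounded is $-\frac\Lambda6\sum Z_j^3$. For $d=2$ it vanishes, and we obtain $\eps^2\Lambda^{-3/4}$. For $d=4$ it equals $\frac\Lambda2(Z_1+Z_2)(Z_2+Z_3)(Z_1+Z_3)$. Lemma \ref{lem-test}(2) then gives $\eps^4\Lambda^{-3/2}\log(2+\Lambda)$.
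\end{proof}

\section{Uniformity in the parameter}\label{sec-uniform}

We prove Theorem \ref{thm-uniform}. For $\gamma\ge0$, the symmetries give
\begin{equation}\label{eq-reduce}
\cN_\gamma(t)=\cN_{q^\eps}(\lambda),\qquad q^\eps(s)=s+\eps s^2,\quad\lambda=8s_\gamma t,\quad\eps=\frac1{2s_\gamma}.
\end{equation}
Hence the formula for $\gamma\ge1$ says that $\cN_{q^\eps}(\lambda)\asymp U(\lambda,\eps)$ for $\lambda\ge1$. For bounded $\lambda$, both sides of that formula are comparable to $1$.

\subsection{Upper bounds for large $\gamma$}
Let $\eps$ be small. For $d=1$, the phase is a small deformation of $\cos\xi$, and van der Corput's lemma gives $\lambda^{-1/3}\asymp U$. Let $d\ge2$.

Away from the centres, we regard $q^\eps$ as a deformation of $q^0(s)=s$ and obtain the bound $\cR_d(\lambda)\lesssim U$. For $d\ge4$ this is Proposition \ref{prop-regular}(2). For $d=2,3$, the types of $S$ there are $A_1$, $A_2$ and, if $d=3$, $D_4$. All have $h\le2d$, and $\frac{d-1}2+\frac1{2d}=\beta_d$. It remains to consider the centre.

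\emph{Dimensions two and three.} At $y=rY$, the function $r^{-3}(q^\eps(S)-\ell(y))$ is smooth in $(Y,r,\eps/r)$. At $r=0$, with $\eps/r$ held fixed, it equals
\[
(\eps/r)\,\ell(Y)^2-\tfrac16\sum Y_j^3.
\]
Let $r_0=\max(\eps,\lambda^{-1/3})$ and let $K$ be large. On the shells $|y|\asymp r\ge Kr_0$, we have a small deformation of $-\frac16\sum Y_j^3$. For $Y\ne0$ this cubic has the types just listed. The shells contribute
\[
\lesssim\sum_{r\ge Kr_0}r^d(\lambda r^3)^{-\beta_d}\lesssim r_0^d(\lambda r_0^3)^{-\beta_d}\asymp U.
\]
The ball $|y|\lesssim Kr_0$ obeys the same bound. This is trivial if $r_0=\lambda^{-1/3}$. If $r_0=\eps$, it follows from Lemma \ref{lem-quadratic}(2) and Theorem \ref{thm-classical}(c).

\emph{Dimensions $d\ge4$.} As in Proposition \ref{prop-regular}, we must estimate $\int We^{i\lambda q^\eps}\dd s$ with $k=d$. If $\Lambda\le1$, Proposition \ref{prop-L1} suffices. Let $\Lambda\ge1$.

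For $\delta\ge\eps$, put $f_\delta(s)=\chi(s/\delta)e^{i\lambda q^\eps(s)}$. Here $\chi$ is a fixed cutoff, equal to $1$ on a large interval. Since $\lambda\eps\delta^2\ge1$, van der Corput's lemma and integration by parts give
\[
|\widehat{f_\delta}(\eta)|\lesssim(\lambda\eps)^{-1/2}\jb{(\eta-\lambda)/(\lambda\eps\delta)}^{-2}.
\]
Note that $(\lambda\eps)^{-1/2}\lambda^{1/3}=\Lambda^{-1/6}$. Pair the terms of $W$ whose scales are all at most $\eps$ with $f_\eps$. By Parseval's formula, Lemma \ref{lem-env} and \eqref{eq-rho} with $X=\Lambda^{2/3}$, they contribute
\[
\lesssim\lambda^{-d/3}\Lambda^{-1/6}\log^{p_d}(2+\Lambda)\asymp U.
\]
For $\delta>\eps$, pair $W_{j,\delta}$ with $f_\delta$. In \eqref{eq-What}, use $w_R\lesssim R^{-1/4}$ and keep three factors $\rho$. By \eqref{eq-rho} with $X=\lambda^{2/3}\eps\delta$, the contribution is
\[
\lesssim\lambda^{-d/3}\Lambda^{-1/6}(X/R)^{1/4}=\lambda^{-d/3}\Lambda^{-1/6}(\eps/\delta)^{1/4}.
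\]
These terms sum to $O(U)$.

\subsection{Upper bounds for bounded $\gamma$}\label{ssec-bounded}
By compactness, it suffices to work near each pair $(\gamma_0,\xi_*)$ with $\gamma_0\ge-4d$. For bounded $\gamma$, the right sides in Theorem \ref{thm-uniform} dominate $\cR_d(t)$.

For $d=1$, with $c=\cos\xi$, we have
\[
\phi''=8(1-2c^2+s_\gamma c),\qquad\phi'''=8(4c-s_\gamma)\sin\xi.
\]
When $s_\gamma\ge0$, these vanish together only at $(\gamma,\xi)=(0,0)$. Elsewhere $t^{-1/3}$ is a stable bound.

Let $d\ge2$. If $S(\xi_*)\ne s_{\gamma_0}$, Proposition \ref{prop-regular}(2) or Lemma \ref{lem-quadratic}(1) gives $\cR_d(t)$, uniformly in $\gamma$ near $\gamma_0$. If $S(\xi_*)=s_{\gamma_0}$ and $\nabla S(\xi_*)\ne0$, then $\gamma_0<0$ and the Hessian is nonzero. This gives $t^{-1/2}$, which is sufficient.

We are left with $\xi_*\in\{0,\pi\}^d$ and $S(\xi_*)=s_{\gamma_0}$. Put $e=(\gamma-\gamma_0)/4$ and $r_0=\max(|e|^{1/2},t^{-1/4})$. With $Q$ as in Proposition \ref{prop-critical},
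\[
r^{-4}\phi(\xi_*+rY)=4\bigl(Q(Y)-e/r^2+O(r^2)\bigr)^2.
\]
On the shells $r\ge Kr_0$, this is a small deformation of $4Q^2$. The estimates in that proposition apply with $m=2$. If $Q$ is definite, that is, if $\xi_*=0$ and $\gamma_0=0$, the shells contribute $O(r_0^d(tr_0^4)^{-d/2})$. Otherwise $\gamma_0<0$, and they contribute $O(t^{-1/2})$ for $d\ge3$ and $O(t^{-1/2}\log(1/r_0))$ for $d=2$. In the last case $\gamma_0=-8$.

The ball $|y|\lesssim Kr_0$ contributes $O(r_0^d(tr_0^4)^{-\theta})$, with $\theta$ as below. This is trivial if $r_0=t^{-1/4}$. Otherwise the rescaled phase is a small deformation of $4(Q-\sgn e)^2$, and Theorem \ref{thm-classical} applies as follows.
\begin{itemize}
\item If $\xi_*=0$ and $\gamma\ge0$, the model is $(|Y|^2+2)^2$. Its Hessian is positive definite, so $\theta=d/2$.
\item If $d=1$ and $\gamma<0$, the model is $(Y^2-2)^2$. Its second and third derivatives have no common zero, so $\theta=1/3$.
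\item In the other cases $d\ge2$, and the Hessian is a nonzero multiple of $\nabla Q\nabla Q^{\mathsf T}+(Q\mp1)\operatorname{Hess}Q$. This matrix never vanishes, so $\theta=1/2$.
\end{itemize}
Since $r_0^2\asymp|\gamma-\gamma_0|+t^{-1/2}$, these are the required bounds.

\subsection{Lower bounds}
Proposition \ref{prop-lowcentre} and \eqref{eq-reduce} give the lower bound for $\gamma\ge1$, and the term $\cR_d(t)$ for $0\le\gamma\le1$. The other term follows from Lemma \ref{lem-test}(1) at $\xi_*=0$, with
\[
L=\bigl(t^{1/4}+(\gamma t)^{1/2}\bigr)^{-1}I.
\]

Let $-4d\le\gamma\le0$ and let $K$ be large. If $\gamma^2t\le K$, the choice $L=t^{-1/4}I$ gives $t^{-d/4}$, as required. Suppose that $\gamma^2t\ge K$, and put $r=|\gamma|^{1/2}$.

For $d=1$, the function $\phi''$ vanishes where $\cos\xi=(s_\gamma+\sqrt{s_\gamma^2+8})/4$. At that point $|\xi|\asymp r$ and $|\phi'''|\lesssim r$. The choice $L=(tr)^{-1/3}$ gives $t^{-1/3}|\gamma|^{-1/6}$.

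For $d\ge2$ we have
\[
\phi(rY)=\gamma^2\Omega(Y)^2,\qquad\Omega(Y)=r^{-2}\bigl(2d-2S(rY)\bigr)-\tfrac12.
\]
The function $\Omega$ depends smoothly on $r\in[0,2\sqrt d]$. It has a zero on the diagonal at which $|Y|\asymp1$ and $|\nabla\Omega|\asymp1$. Take $\Omega$ as a coordinate there. We can then choose a uniformly smooth $b$ for which the integral in \eqref{eq-test}, with $L=rI$ and $y=0$, equals $\int e^{it\gamma^2z^2}\chi(z)\dd z$. Hence
\[
\cN_\gamma(t)\gtrsim r^d(\gamma^2t)^{-1/2}=t^{-1/2}|\gamma|^{(d-2)/2}.
\]
Finally, let $d=2$ and let $|\gamma+8|+t^{-1/2}$ be small. Proposition \ref{prop-saddle}, with $\tilde s=2s$, $e=2s_\gamma$ and $m=2$, supplies the logarithm. This proves Theorem \ref{thm-uniform}.\qed

\section{Appendix}

\subsection{Classical local estimates}
An analytic critical point with finite Milnor number $\mu$ has type $A_\mu$ if its Hessian has corank at most one. It has type $D_\mu$ if the corank is two and the cubic form on the kernel has a simple linear factor. In suitable real coordinates, the function is then a constant plus
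\[
\pm z_1^{\mu+1}\qquad\text{or}\qquad z_1^2z_2\pm z_2^{\mu-1},
\]
plus a nondegenerate quadratic form in the other variables \cite{AGV}. The Coxeter numbers of these types are $h=\mu+1$ and $h=2\mu-2$.

\begin{theorem}\label{thm-classical}
Let $\phi$ be real and smooth near $\xi_*\in\R^d$. Each of the following is a stable local bound at $\xi_*$.
\begin{enumerate}
\item[(a)] $\lambda^{-n/2}$, if the Hessian has rank at least $n$.
\item[(b)] $\lambda^{-1/m}$, if some directional derivative of order $m\ge2$ is nonzero.
\item[(c)] $\lambda^{-(d-1)/2-1/h}$, if $\phi$ has type $A_\mu$ or $D_\mu$ with Coxeter number $h$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are stationary phase and van der Corput's lemma \cite[Chapter VIII]{St}. Part (c) is Duistermaat's uniform estimate \cite[Section 4]{Du}. For analytic families it also follows from Karpushkin's theorem \cite{Kar}.

\subsection{Quadratic symbols}
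Part (1) below is essentially the computation in \cite[Section 4]{C26}, from which we take the Vandermonde argument.

\begin{lemma}\label{lem-quadratic}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item If $q$ has degree two and $q'(S(\xi_*))\ne0$, then $h(\xi_*)\le2d$, with equality at the centres.
\item At every point of $\R^d$, the polynomial $\ell(Y)^2-\frac16\sum Y_j^3$ has type $A_\mu$ or $D_4$, with $h\le2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu$ be the order at $z=1$ of $F(z)=q'(\Sigma(z))-\alpha/z$. With $w=z^{-2}$,
\[
F'(z)=\alpha w-q''\sum_{c_j\ne0}\sgn(c_j)\,\sigma_j^2(w-\sigma_j^2)^{-1/2}.
\]
Put $m_n=\sum_{c_j\ne0}\sigma_j^2c_j^{-2n-1}$. If $\nu\ge2$, then $q''m_0=\alpha\ne0$. If $\nu\ge3$, then $m_1=-2m_0$. If $\nu\ge n+2$ with $n\ge2$, then $m_n=0$. We distinguish cases by the number of nonzero cosines.
\begin{itemize}
\item With none, $\nu=1$.
\item With one, $m_0$ and $m_1$ cannot have opposite signs. So $\nu\le2$.
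\item With two, $m_2=0$ forces them to be opposite or both of modulus one, because $(1-c^2)c^{-5}$ is odd and strictly decreasing on $(0,1]$. Then $m_0=0$. So $\nu\le3$.
\item With three, suppose that $m_2=m_3=m_4=0$. Group equal values of $c_j^{-2}$. The Vandermonde determinant shows that $m_0=0$. So $\nu\le5$.
\end{itemize}
In \eqref{eq-mu}, each term with $n\ne0$ has order one, and a term with $n=0$ has order $2\nu$. Thus $\mu=\nu,\ 1,\ 1+2\nu,\ 4$ for $k=0,1,2,3$, respectively. The claim follows.

(2) Let $k$ coordinates of the point $Y_*$ vanish. The critical point equations are
\[
Y_j^2=Y_{*j}^2+z,\qquad z=4\bigl(\ell(Y)-\ell(Y_*)\bigr).
\]
The Hessian is $2\one\one^{\mathsf T}-\diag(Y_{*j})$. Its corank is at most one for $k\le2$, and for $k=3$ the type is $D_4$. Let $\nu$ be the order at $0$ of
\[
F(z)=4\sum_{Y_{*j}\ne0}\sgn(Y_{*j})\sqrt{Y_{*j}^2+z}-4\ell(Y_*)-z.
\]
As in Lemma \ref{lem-AD}, $\mu=\nu,\ 1,\ 1+2\nu$ for $k=0,1,2$. Suppose that the derivatives of $F$ of orders $2,\dots,d-k+1$ vanish at $0$. By the Vandermonde determinant, the square roots cancel identically, and then $F'=-1$. Hence $\nu\le d-k+1$, which gives $h=\mu+1\le2d$.
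\end{proof}

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol.~I, Birkh\"auser, 1985.
\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, \emph{Dispersion estimates for fourth order Schr\"odinger equations}, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 87--92.
\bibitem{BCH} C. Bi, J. Cheng and B. Hua, \emph{The wave equation on lattices and oscillatory integrals}, arXiv:2312.04130.
\bibitem{BG} V. Borovyk and M. Goldberg, \emph{The Klein--Gordon equation on $\Z^2$ and the quantum harmonic lattice}, J. Math. Pures Appl. 107 (2017), 667--696.
\bibitem{Ch} Y. Chen, \emph{Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions}, arXiv:2608.25458.
\bibitem{C24} J. Cheng, \emph{The fourth-order Schr\"odinger equation on lattices}, arXiv:2403.07445.
\bibitem{C26} J. Cheng, \emph{Sharp decay estimates for the discrete fourth-order Schr\"odinger equation}, arXiv:2609.37300.
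\bibitem{CI} J.-C. Cuenin and I. A. Ikromov, \emph{Sharp time decay estimates for the discrete Klein--Gordon equation}, Nonlinearity 34 (2021), 7938--7962.
\bibitem{Du} J. J. Duistermaat, \emph{Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. 27 (1974), 207--281.
\bibitem{Ka} V. I. Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E 53 (1996), R1336--R1339.
\bibitem{Kar} V. N. Karpushkin, \emph{A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, Trudy Sem. Petrovsk. 10 (1984), 150--169.
\bibitem{Sch} P. Schultz, \emph{The wave equation on the lattice in two and three dimensions}, Comm. Pure Appl. Math. 51 (1998), 663--695.
\bibitem{SK} A. Stefanov and P. G. Kevrekidis, \emph{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity 18 (2005), 1841--1857.
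\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{SW} E. M. Stein and S. Wainger, \emph{The estimation of an integral arising in multiplier transformations}, Studia Math. 35 (1970), 101--104.
\bibitem{YZ} Z. You and X. Zhan, \emph{Sharp dispersive estimates for wave equation on lattice graphs with high dimension}, arXiv:2609.05930.
\end{thebibliography}

\end{document}
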